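\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf\Large A short proof of completely regular growth for linear
differential equations with exponential polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the coefficients of
\[
 f^{(n)}+a_{n-1}f^{(n-1)}+\cdots+a_0f=0
\]
be exponential polynomials. X.-Y.~Li showed that a transcendental entire
solution of finite order must have positive rational order, finite nonzero
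type and completely regular growth. We give a short proof which uses neither
the theory of irregular singular points nor asymptotic integration.
On almost every ray, Gundersen's estimate reduces the equation to a product of
first-order factors, given by the roots of one polynomial. The growth of the
solution is then found by following the largest of finitely many functions.
The same lemma also recovers Li's formula for $\log|f|$ with a logarithmic
error term.

\bigskip
\noindent
\textbf{Keywords:} Linear differential equations, exponential polynomials,
completely regular growth, logarithmic derivative, Perron's theorem.

\medskip
\noindent
\textbf{2020 MSC:} Primary 34M10; Secondary 30D15.
\end{abstract}

\section{Introduction}
A basic question about the equation
\begin{equation}\label{eq.basic}
 f^{(n)}+a_{n-1}f^{(n-1)}+\cdots+a_1f'+a_0f=0
\end{equation}
with entire coefficients is how much regularity of growth passes from the
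coefficients to the solutions. We consider coefficients that are
\emph{exponential polynomials}, that is, finite sums $\sum_jP_je^{Q_j}$ with
polynomials $P_j$ and $Q_j$. The survey \cite{HITW} describes their place in
the subject.

\bigskip
Write $M(r,f)=\max_{|z|=r}|f(z)|$. An entire function $f$ of order
$\rho\in(0,\infty)$ has \emph{finite nonzero type} if
$0<\limsup_{r\to\infty}r^{-\rho}\log M(r,f)<\infty$. Its \emph{indicator} is
then
\[
 h_f(\theta)=\limsup_{r\to\infty}r^{-\rho}\log|f(re^{i\theta})|.
\]
Such a function has \emph{completely regular growth} (\textit{c.r.g.}) if
\[
 \log|f(re^{i\theta})|=(h_f(\theta)+o(1))r^\rho,\qquad r\to\infty,
\]
uniformly in $\theta$, outside a union of discs whose centres $z_k$ and radii
$r_k$ satisfy $\sum_{|z_k|\le r}r_k=o(r)$; see \cite[Chapter III]{Levin}.

For polynomial coefficients, all transcendental solutions of \eqref{eq.basic}
have \textit{c.r.g.}, by work of Petrenko \cite{Petrenko} and Steinmetz
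\cite{Steinmetz}. Gol'dberg and Ostrovski\u{\i} \cite[p.~300]{problembook}
asked whether this persists for transcendental solutions of finite order when
the coefficients are only assumed to have \textit{c.r.g.} Partial results for
$n=2$ are given in \cite{HLTW}, but Bergweiler \cite{Bergweiler} showed that
the answer is negative in general. Heittokangas, Ishizaki, Tohge and Wen
\cite[Problem~5]{HITW} posed the question for exponential polynomial
coefficients, and Li \cite[Theorem~1.1]{Li} settled it as follows.

\begin{theorem}[Li]\label{thm.main}
Let $a_0,\ldots,a_{n-1}$ be exponential polynomials, and let $f$ be a
transcendental entire solution of \eqref{eq.basic} of finite order $\rho$.
Then $\rho$ is positive and rational, and $f$ has finite nonzero type and
completely regular growth.
\end{theorem}

The assertion about the order had been obtained earlier by Droletz, using
Wiman--Valiron theory; see \cite[Section~1]{Li}.

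Li's proof is the only one of the whole theorem that we know. It compares $f$,
on almost every ray, with the solutions of an equation with rational
coefficients. That equation is diagonalized by Wasow's theorem on irregular
singular points \cite[Theorem~19.1]{Wasow}, and a fundamental matrix of the
perturbed diagonal system is then constructed from integral equations.
The purpose of this note is to remove both steps. We construct no solutions of
any equation, and we need only the roots of finitely many polynomials.

\bigskip
\noindent\textit{Outline of the proof of Theorem \ref{thm.main}.}
Put $D=z\,d/dz$ and write the equation as $\sum_\nu e^{Q_\nu}L_\nu f=0$.
On almost every ray one exponential dominates, so one quotient $L_\nu f/f$ is
exponentially small. By Gundersen's estimate, $z^\alpha D^kf/f$ is at most
about $r^{\alpha+k\rho}$. We may therefore move into the error term every
monomial of $L_\nu$ for which $\alpha+k\rho$ is not maximal, even if it
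contains the highest derivative. What is left factors as a polynomial does:
\[
 (D-\lambda_mz^\rho)\cdots(D-\lambda_1z^\rho)f=O(r^{m\rho-\eta}|f|),
 \qquad \eta>0.
\]
Apply the factors to $f$ one at a time, and rescale the resulting functions by
powers of $r$. Whichever is largest in modulus grows at the rate
$\re(\lambda_jz^\rho)$ of its own factor, and a slower one cannot take the
lead from a faster one. Hence
$\log|f|=\re(\lambda_jz^\rho)/\rho+O(r^\kappa+\log r)$ for some $j$, with
$\kappa<\rho$ independent of the ray. The Phragm\'en--Lindel\"of principle and
a theorem of Levin finish the proof.

\bigskip
The passage to a dominant exponential on almost every ray, and the final use
of the Phragm\'en--Lindel\"of principle and Levin's theorem, follow \cite{Li}.
Ranking monomials by $\alpha+k\rho$ is the classical Newton polygon method;
compare \cite{GSW}. Lemma \ref{lem.compare} is a version, with an error term,
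of Perron's theorem on equations with asymptotically constant coefficients
\cite{Perron,Lettenmeyer}. Its proof adapts the device of following the
largest coordinate, known from Poincar\'e's theorem on difference equations
\cite[Chapter~8]{Elaydi}. Our contribution is the observation that the sharp
exponent in Gundersen's estimate makes this elementary argument sufficient.

Section \ref{sec.lemmas} contains the lemmas. Section \ref{sec.rays} states
the formula on rays, and Section \ref{sec.proofs} proves it together with
Theorem \ref{thm.main}. Section \ref{sec.refine}, which is not needed for
Theorem \ref{thm.main}, derives the finer ray formula of \cite{Li} from the
same comparison lemma.

\section{Preliminaries and lemmas}\label{sec.lemmas}
On a ray $z=re^{i\theta}$, $0\le\theta<2\pi$, we put
$z^\alpha=r^\alpha e^{i\alpha\theta}$ for $\alpha\in\R$, and we have
$D=z\,d/dz=r\,d/dr$. Estimates on a ray refer to $r\to\infty$, with constants
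that may depend on $\theta$.

\subsection{Growth on rays and in the plane}
We quote two general results on entire functions. They are contained in
\cite[Corollary~1]{Gundersen} and \cite[Chapter III, Section 1]{Levin},
respectively.

\begin{lemma}[Gundersen]\label{lem.gundersen}
Let $f$ be a transcendental entire function of finite order $\rho$, and let
$n\in\N$ and $\varepsilon>0$. For almost every $\theta$ and all
$r\ge r_0(\theta)$,
\[
 \left|\frac{f^{(k)}(re^{i\theta})}{f(re^{i\theta})}\right|
 \le r^{k(\rho-1+\varepsilon)},\qquad 1\le k\le n.
\]
\end{lemma}

Such a ray has no zeros of $f$ far out, since they would be poles of $f'/f$.
Moreover, $D^kf$ is a constant linear combination of the functions
$z^jf^{(j)}$ with $j\le k$. Taking $\varepsilon=\eta/n$ for a given $\eta>0$,
we obtain on almost every ray
\begin{equation}\label{eq.gundersen}
 D^kf=O(r^{k\rho+\eta}|f|),\qquad 0\le k\le n.
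\end{equation}

\begin{lemma}[Levin]\label{lem.levin}
Let $f$ be an entire function of order $\rho\in(0,\infty)$ and finite nonzero
type. If $r^{-\rho}\log|f(re^{i\theta})|$ has a finite limit as $r\to\infty$
for a dense set of $\theta$, then $f$ has completely regular growth.
\end{lemma}

We use the Phragm\'en--Lindel\"of principle in the following standard form.

\begin{lemma}\label{lem.PL}
Let $f$ be an entire function of finite order $\rho$, and let $\tau\ge0$.
If $\log^+|f|=O(r^\tau+\log r)$ on each ray of a dense set, then
$\log^+M(r,f)=O(r^\tau+\log r)$.
\end{lemma}
\begin{proof}
Finitely many of these rays cut the plane into sectors of opening less than
$\pi/(\rho+\tau+1)$. Rotate one of them to $|\arg z|\le\beta$. There
$\re z^\tau\ge r^\tau\cos\tau\beta$ with $\cos\tau\beta>0$, and
$|1+z|\ge\max\{1,r\}$. For large $K$, the function
$f(z)(1+z)^{-K}\exp(-Kz^\tau)$ is thus bounded on the two sides. Its order in
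the sector is at most $\rho<\pi/(2\beta)$, so it is bounded in the sector.
\end{proof}

\subsection{A comparison lemma on a half-line}
In the proof of Theorem \ref{thm.main}, each $u_j$ below will be a constant
multiple of $r^\rho$.

\begin{lemma}\label{lem.compare}
Let $m\ge1$ and $\kappa\ge0$, and let $u_1,\ldots,u_m$ be finite sums of terms
$cr^\alpha$ with $c\in\C$ and $\alpha\in\R$. Let $F$ be a zero-free
complex-valued $C^m$ function, defined for large $r$, such that $|D^kF/F|$ is
bounded by a power of $r$ for $k<m$. If
\begin{equation}\label{eq.product}
 (D-u_m)\cdots(D-u_1)F=O(r^{m\kappa}|F|),
\end{equation}
then, for some $j$,
\begin{equation}\label{eq.compare}
 \log|F(r)|=\int_1^r\re u_j(t)\,\frac{dt}t+O(r^\kappa+\log r).
\end{equation}
\end{lemma}
\begin{proof}
Put $x_1=F$ and
\[
 x_{j+1}=r^{-j\kappa}(D-u_j)\cdots(D-u_1)F\quad(1\le j\le m),
 \qquad N=\max_{1\le j\le m}|x_j|.
\]
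Then $|F|\le N\le r^K|F|$ for some $K$ and all large $r$, so it is enough to
prove \eqref{eq.compare} for $\log N$. By \eqref{eq.product},
$x_{m+1}=O(N)$. Hence
\[
 Dx_j=(u_j-(j-1)\kappa)x_j+r^\kappa x_{j+1}=u_jx_j+O(r^\kappa N),
 \qquad 1\le j\le m.
\]
Say that an index $j\le m$ \emph{leads} at $r$ if $|x_j(r)|=N(r)$. Let $v_j$
be the sum of the terms of $\re u_j$ with exponent greater than $\kappa$.
Dividing by $x_j$ and taking real parts, we find a constant $C$ such that, for
large $r$,
\begin{equation}\label{eq.leader}
 \bigl|D\log|x_j|-v_j\bigr|\le Cr^\kappa
 \qquad\text{whenever $j$ leads at $r$.}
\end{equation}

Two of the $v_j$ are either identical or eventually differ by more than
$2Cr^\kappa$. Among the $v_j$ whose index leads at arbitrarily large $r$, let
$v$ be the eventually largest, and put $J=\{j:v_j\equiv v\}$. Choose a large
$r_0$ at which a member of $J$ leads. On $[r_0,\infty)$, every $i\notin J$
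then either never leads or satisfies $v_i<v-2Cr^\kappa$ throughout.

Suppose that $j\in J$ leads at some $s\ge r_0$, and let $i\notin J$. Then
$|x_i|<|x_j|$ immediately to the right of $s$. This follows from continuity if
$i$ does not lead at $s$. If it does, then $|x_i(s)|=|x_j(s)|$, and
\eqref{eq.leader} gives $D\log|x_i|<D\log|x_j|$ at $s$. So only members of $J$
lead immediately to the right of $s$. The set of $r\ge r_0$ at which a member
of $J$ leads is closed, contains $r_0$, and contains a right neighbourhood of
each of its points. It is therefore all of $[r_0,\infty)$.

Thus $N=\max_{j\in J}|x_j|$ for $r\ge r_0$. The function $\log N$ is locally
Lipschitz, and its right derivative at each point is the derivative of
$\log|x_j|$ for some $j\in J$ that leads there. By \eqref{eq.leader},
$|D\log N-v|\le Cr^\kappa$ almost everywhere. Since $v=\re u_j+O(r^\kappa)$
for $j\in J$, integration against $dr/r$ proves \eqref{eq.compare}.
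\end{proof}

\section{Coefficient operators and ray asymptotics}\label{sec.rays}
From now on, the coefficients of \eqref{eq.basic} are exponential polynomials.
We use the following notation.
\begin{enumerate}
\item \textit{Coefficient operators.}
Substitute $f^{(k)}=z^{-k}D(D-1)\cdots(D-k+1)f$ in \eqref{eq.basic}, and
collect the terms whose exponents differ by constants. This gives
\begin{equation}\label{eq.normal}
 \sum_{\nu=1}^{\ell}e^{Q_\nu}L_\nu f=0,\qquad
 L_\nu=\sum_{k=0}^n\sum_{d\in\Z}c_{\nu,d,k}\,z^dD^k,
\end{equation}
where $\ell\ge1$, the $Q_\nu$ are distinct polynomials with $Q_\nu(0)=0$, and
each $L_\nu$ is a nonzero finite sum.

\item \textit{Weights.}
Given $\rho\ge0$, the \emph{weight} of a monomial $z^\alpha D^k$ is
$\alpha+k\rho$. Let $w_\nu$ be the largest weight that occurs in $L_\nu$.

\item \textit{Characteristic polynomials.}
Put
\begin{equation}\label{eq.char}
 \chi_\nu(X)=\sum_{d+k\rho=w_\nu}c_{\nu,d,k}\,X^k.
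\end{equation}
Each $k$ occurs at most once in this sum, so $\chi_\nu\not\equiv0$.
\end{enumerate}

\begin{theorem}\label{thm.rays}
Let $f$ be a transcendental entire solution of \eqref{eq.basic} of finite
order $\rho$. Then $\rho>0$, and there is $\kappa\in[0,\rho)$ such that, for
almost every $\theta$,
\begin{equation}\label{eq.rays}
 \log|f(re^{i\theta})|=h(\theta)r^\rho+O(r^\kappa+\log r),
 \qquad h(\theta)=\frac{\re(\lambda_\theta e^{i\rho\theta})}{\rho},
\end{equation}
where $\lambda_\theta$ is a root of one of $\chi_1,\ldots,\chi_\ell$.
\end{theorem}

\begin{example}
The equation $f''+e^{-z}f'-f=0$ has the solution $f=1+e^z$, of order $1$.
Here $Q_1=0$, $L_1=z^{-2}D^2-z^{-2}D-1$, $Q_2=-z$ and $L_2=z^{-1}D$, so that
$\chi_1=X^2-1$ and $\chi_2=X$. Formula \eqref{eq.rays} holds with
$\lambda_\theta=1$ in the right half-plane and $\lambda_\theta=0$ in the left.
\end{example}

\section{Proofs}\label{sec.proofs}
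\subsection{Proof of Theorem \ref{thm.rays}}
\begin{proof}
We first factor the leading part of each $L_\nu$. Write
$\chi_\nu(X)=c(X-\lambda_1)\cdots(X-\lambda_m)$, where $c\ne0$,
$0\le m\le n$, and $c,m,\lambda_j$ depend on $\nu$. Put
\[
 \Pi_\nu=(D-\lambda_mz^\rho)\cdots(D-\lambda_1z^\rho),
\]
with $\Pi_\nu=1$ if $m=0$. Expand this product, moving the powers of $z$ to
the left by the rule $D\circ z^{j\rho}=z^{j\rho}D+j\rho z^{j\rho}$. The term
$j\rho z^{j\rho}$ has smaller weight than $z^{j\rho}D$ if $\rho>0$, and it
vanishes if $\rho=0$. So the part of $\Pi_\nu$ of top weight $m\rho$ can be
computed as if $D$ and $z^\rho$ commuted. By \eqref{eq.char}, multiplying this
part by $cz^{w_\nu-m\rho}$ gives exactly the part of $L_\nu$ of weight
$w_\nu$. Therefore
\begin{equation}\label{eq.factor}
 L_\nu=cz^{w_\nu-m\rho}(\Pi_\nu+R_\nu),
\end{equation}
where $R_\nu$ is a finite linear combination of monomials $z^\alpha D^k$,
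$k\le n$, of weight less than $m\rho$. Fix $\eta>0$ so small that, for every
$\nu$, these weights are at most $m\rho-2\eta$. Put
\[
 \kappa=\max\{0,\rho-\eta/n\}.
\]

Next, take a ray on which \eqref{eq.gundersen} holds with this $\eta$, and on
which each $\re(Q_\mu-Q_\nu)$, $\mu\ne\nu$, is a nonconstant polynomial in
$r$. The second condition excludes only finitely many directions, so almost
every ray qualifies. There are an index $\nu$ and $\gamma>0$ such that
$\re(Q_\mu-Q_\nu)\le-2\gamma r$ for all $\mu\ne\nu$ and all large $r$.
By \eqref{eq.normal} and \eqref{eq.gundersen},
\begin{equation}\label{eq.small}
 L_\nu f=-\sum_{\mu\ne\nu}e^{Q_\mu-Q_\nu}L_\mu f=O(e^{-\gamma r}|f|).
\end{equation}
Also $R_\nu f=O(r^{m\rho-\eta}|f|)$, again by \eqref{eq.gundersen}.
Thus \eqref{eq.factor} yields
\[
 \Pi_\nu f=O(r^{m\rho-\eta}|f|).
\]
For $m=0$ this would say $1=O(r^{-\eta})$, so $m\ge1$. Since
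$m\rho-\eta\le m\kappa$, Lemma \ref{lem.compare} applies with
$F(r)=f(re^{i\theta})$ and $u_j=\lambda_je^{i\rho\theta}r^\rho$. For some $j$
we obtain
\begin{equation}\label{eq.integral}
 \log|f(re^{i\theta})|
 =\re(\lambda_je^{i\rho\theta})\int_1^rt^{\rho-1}\,dt+O(r^\kappa+\log r).
\end{equation}

If $\rho=0$, then $\kappa=0$ and the right-hand side is $O(\log r)$.
Lemma \ref{lem.PL} with $\tau=0$ would then make $f$ a polynomial. Hence
$\rho>0$ and $\kappa<\rho$, and \eqref{eq.integral} is \eqref{eq.rays}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
\begin{proof}
By Theorem \ref{thm.rays}, $\rho>0$ and \eqref{eq.rays} holds on a dense set
of rays. Lemma \ref{lem.PL} with $\tau=\rho$ shows that $f$ has finite type.

If $h(\theta)\le0$ on all these rays, then Lemma \ref{lem.PL} with
$\tau=\kappa$ shows that the order of $f$ is at most $\kappa<\rho$, a
contradiction. So $h(\theta)>0$ on one of them, and the type is nonzero.
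On that ray $\lambda_\theta\ne0$. A polynomial with a nonzero root is not a
monomial, so one of the sums \eqref{eq.char} has at least two terms. This
means that $d+k\rho=d'+k'\rho$ for integers $d,d'$ and $k\ne k'$. Hence $\rho$
is rational.

Finally, $r^{-\rho}\log|f(re^{i\theta})|\to h(\theta)$ on a dense set of rays,
and Lemma \ref{lem.levin} gives completely regular growth.
\end{proof}

\begin{remark}
Only the form \eqref{eq.normal} of the equation was used. The proof therefore
also covers the case in which $f^{(n)}$ is multiplied by a nonzero exponential
polynomial.
\end{remark}

\section{A refinement via Puiseux factorization}\label{sec.refine}
Besides Theorem \ref{thm.main}, Li \cite[Theorems~3.2 and~3.5]{Li} determines
$\log|f|$ on almost every ray up to $O(\log r)$. This too follows from
Lemma \ref{lem.compare}, if \eqref{eq.factor} is replaced by a complete
factorization. We need one algebraic fact. Let
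$\mathcal P=\bigcup_{p\ge1}\C((z^{-1/p}))$ be the field of formal Puiseux
series at infinity. Every operator $D^m+b_{m-1}D^{m-1}+\cdots+b_0$ with
$m\ge1$ and $b_k\in\mathcal P$ can be written as
\begin{equation}\label{eq.formal}
 (D-\hat u_m)\cdots(D-\hat u_1),\qquad \hat u_j\in\mathcal P.
\end{equation}
This is obtained by repeated use of \cite[Theorem~3.1]{vdPS}, which provides a
right factor of order one.

\begin{theorem}[Li]\label{thm.refine}
There are $p\in\N$ and a finite set of polynomials, determined by
$L_1,\ldots,L_\ell$, with the following property. If $f$ is a transcendental
entire solution of \eqref{eq.basic} of finite order, then for almost every
$\theta$ there is a polynomial $G$ in this set such that
\[
 \log|f(z)|=\re G(z^{1/p})+O(\log r),\qquad z=re^{i\theta}.
\]
\end{theorem}
\begin{proof}
Take a ray on which \eqref{eq.gundersen} and \eqref{eq.small} hold. Divide
$L_\nu$ by the coefficient of its highest power of $D$. We get a monic
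operator $L$ with rational coefficients, of order $m$ say, such that
$Lf=o(|f|)$. In particular $m\ge1$. Use a factorization \eqref{eq.formal} of
$L$, fixed once for each $\nu$, and let $p$ be a common denominator for the
exponents in all these factorizations.

For $T>0$, let $u_j$ consist of the terms of $\hat u_j$ with exponent at least
$-T$. The coefficients of \eqref{eq.formal} are polynomials in the series
$D^i\hat u_j$, and $D$ does not raise exponents. Hence the coefficients of
$L-(D-u_m)\cdots(D-u_1)$ contain only exponents at most $B-T$, with $B$
independent of $T$. They are rational functions of $z^{1/p}$, so they are
$O(r^{B-T})$. For large $T$, \eqref{eq.gundersen} now gives
\[
 (D-u_m)\cdots(D-u_1)f=O(|f|).
\]
Lemma \ref{lem.compare} with $\kappa=0$ proves the formula with
$G(z^{1/p})=\sum_{\alpha>0}c_\alpha z^\alpha/\alpha$, where
$\sum_\alpha c_\alpha z^\alpha$ is one of the series $\hat u_j$. There are
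finitely many such series, and they do not depend on $f$ or $T$.
\end{proof}

\end{document}
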